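\documentclass[a4paper,oneside,12pt,reqno]{amsart}

\title{The topology of degenerate compact Cauchy horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\chib}{\underline\chi}
\newcommand{\thb}{\underline\theta}

\begin{document}

\begin{abstract}
We prove a counterpart of the black hole topology theorem for compact Cauchy horizons. In a smooth four-dimensional spacetime obeying the dominant energy condition (DEC), an orientable degenerate compact Cauchy horizon admits a metric of positive scalar curvature. The same is true in every dimension when the generators form an isometric flow. This settles the existence problem for degenerate compact Cauchy horizons under the DEC in four dimensions: the orientable $3$-manifolds that occur are exactly $S^2\times S^1$ and the spherical space forms. We assume no field equation, symmetry, analyticity, or strong energy condition. The proof adapts the symmetrization and foliation method used by Galloway, Schoen, and Mendes for marginally outer trapped surfaces.
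\end{abstract}

\maketitle

\section{Introduction}

In 1983, V. Moncrief and J. Isenberg \cite{MI83} began a program to show that compact Cauchy horizons occur only in very special spacetimes, as strong cosmic censorship predicts. Although they worked with analytic electrovacuum spacetimes, much of the theory is now known to depend only on an energy inequality. The next statement combines results of E. Larsson, E. Minguzzi, M. Reiris, I. Bustamante, S. Gurriaran, and R. A. Hounnonkpe. The terminology is explained in Section \ref{section.2}.

\begin{thm}[\cite{Larsson,Minguzzi,RB,GM,HM25}]\label{thm.known}
Let $\cH$ be a compact Cauchy horizon in a smooth spacetime obeying the dominant energy condition (DEC). Then $\cH$ is a smooth totally geodesic null hypersurface, and one of the following holds:
\begin{enumerate}
\item All generators are incomplete, and the surface gravity can be normalized to a nonzero constant.
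\item All generators are complete, and the surface gravity can be normalized to zero.
\end{enumerate}
\end{thm}

The horizon is called \emph{nondegenerate} in the first case and \emph{degenerate} in the second. Nondegenerate horizons are well understood. They border a region with closed timelike curves \cite{GM}. In vacuum, they are Killing horizons by work of O. Petersen and I. R\'acz \cite{PR}, and the four-dimensional ones are classified in \cite{BR}.

These results leave open when the degenerate case can occur. Moncrief and Isenberg \cite{MI20} suspected that it never does for analytic electrovacuum spacetimes; see also the introductions of \cite{HM25,PR}. Under the DEC alone the answer has to be different, since a quotient of the Nariai spacetime has a degenerate Cauchy horizon diffeomorphic to $S^2\times S^1$. We show that in this generality the obstruction is topological.

Our model is the theory of marginally outer trapped surfaces (MOTS). G. J. Galloway and R. Schoen \cite{GS} proved that, under the DEC, a closed stable MOTS is of positive Yamabe type except in a borderline Ricci flat case. Galloway \cite{G08,G18} removed the borderline case for outermost MOTS, and A. Mendes \cite{Mendes} carried the theory over to free boundary MOTS. In the theorem below, degeneracy takes the place of stability, and the causal structure on one side of $\cH$ takes the place of the outermost condition.

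\begin{thm}\label{thm.main}
Let $(M,g)$ be a smooth $(n+1)$-dimensional spacetime, $n\ge2$, obeying the DEC, and let $\cH$ be a compact degenerate horizon in $M$. Assume that the flow of $\cH$ is isometric, or that $n=3$ and $\cH$ is orientable. If $\cH$ is a Cauchy horizon, or more generally if it is stably causal on one side, then $\cH$ admits a metric of positive scalar curvature.
\end{thm}

In four dimensions nothing is assumed about the generators, and we obtain a complete answer.

\begin{thm}\label{thm.class}
A closed connected orientable $3$-manifold is diffeomorphic to a degenerate compact Cauchy horizon in some smooth spacetime obeying the DEC if, and only if, it is $S^2\times S^1$ or a spherical space form.
\end{thm}

For every other orientable topology, such as $T^3$, a compact Cauchy horizon therefore has constant nonzero surface gravity and borders a region with closed timelike curves. This applies to a positive cosmological constant and to scalar fields with nonnegative potential, for which the strong energy condition fails.

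There are two things we do not decide. For $n\ge4$, we do not know whether the hypothesis on the flow can be dropped; it holds when the generators are closed, and it is necessary for nondegeneracy \cite{HM24}. Also, we make no claim about particular field equations on the manifolds listed in Theorem \ref{thm.class}.

The plan of the proof is taken from \cite{Mendes} and its predecessors \cite{G08,G18,GS}. One symmetrizes a non-self-adjoint stability operator to get infinitesimal rigidity, constructs a foliation with a constant expansion by the implicit function theorem, and applies the Yamabe obstruction to every leaf to reach a differential inequality. The link between degeneracy and marginal stability goes back to M. Mars \cite{Mars} for cross-sections of Killing horizons, and collapsing metrics on compact null hypersurfaces were used by A. D. Rendall \cite{Rendall}.

Three points require new arguments here. The horizon need not have a cross-section, so our leaves are nearly null hypersurfaces of $M$, and we prescribe a modified expansion for which the problem is elliptic. It then has to be proved that the leaves are spacelike. Finally, they may become null to infinite order at $\cH$, so that no Taylor expansion suffices.

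Section \ref{section.2} fixes notation and derives the curvature identities we need. Section \ref{section.3} contains the infinitesimal rigidity and the construction of the foliation. Theorem \ref{thm.main} is proved in Section \ref{section.4}, and Theorem \ref{thm.class} in Section \ref{section.5}.

\section{Compact Horizons}\label{section.2}

A \emph{spacetime} $(M,g)$ is a smooth time-oriented Lorentzian manifold. It obeys the \emph{DEC} if its Einstein tensor satisfies $G(X,Y)\ge0$ for all future causal vectors $X,Y$. Then $\Ric(X,X)\ge0$ for null $X$, and in an orthonormal frame with timelike member $u$ every component of $G$ is bounded in absolute value by $G(u,u)$ \cite[Section 4.3]{HE}.

A \emph{horizon} is a smooth connected embedded totally geodesic null hypersurface $\cH$. Let $\ell$ be a nowhere vanishing null vector field tangent to $\cH$. Its orbits are the \emph{generators}. There is a $1$-form $\omega$ on $\cH$ such that
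\begin{align*}
\nabla_Y\ell=\omega(Y)\ell,\qquad Y\in T\cH,
\end{align*}
and $\omega(\ell)$ is the \emph{surface gravity}. The horizon is \emph{degenerate} if its generators are complete geodesics. Its flow is \emph{isometric} if some choice of $\ell$ is a Killing field of a Riemannian metric on $\cH$.

The degenerate metric $g|_{\cH}$ descends to a Riemannian metric on each local quotient of $\cH$ by the generators. Functions and forms that descend to these quotients are called \emph{basic}. We write $R^T$, $\Delta^T$, and $\dv^T$ for the scalar curvature, Laplacian, and divergence of the quotient metric. Its Levi-Civita connection is the one induced by $\nabla$ on $T\cH/\R\ell$.

We use two results of Hounnonkpe and Minguzzi, the second of which rests on Y. Carri\`ere's classification of Riemannian flows \cite{Carriere}.

\begin{thm}[\cite{HM24,HM25}]\label{thm.HM}
Let $\cH$ be a compact horizon.
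\begin{enumerate}
\item If $\cH$ is degenerate and $\Ric(X,X)\ge0$ for all null $X$, then $\ell$ can be chosen so that $\omega(\ell)=0$ and $\iota_\ell d\omega=0$, that is, so that $\omega$ is basic.
\item If $n=3$ and $\cH$ is orientable, then either its flow is isometric, or $\cH$ is a torus bundle over the circle whose fibers are the closures of the generators.
\end{enumerate}
\end{thm}

We call $\cH$ \emph{stably causal on one side} if some one-sided collar $(0,\epsilon)\times\cH$ carries a smooth function with timelike gradient. By a \emph{compact Cauchy horizon} we mean a component of $H^+(S)$, where $S$ is a closed acausal topological hypersurface and $H^+(S)$ is compact, or the time dual of this. Such a horizon is stably causal on one side. Indeed, a thin past collar lies in $I^+(S)\cap I^-(H^+(S))$, hence in the globally hyperbolic open set $D(S)$, which has a smooth function with timelike gradient \cite{BS}.

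We next describe hypersurfaces close to $\cH$, whatever their causal character. Let $r$ be a smooth function and $Z$ a null vector field with $Z(r)=1$. A prime denotes the derivative along $Z$. Put
\begin{align*}
W=\nabla r,\qquad F=-g(W,W),\qquad V=W+FZ,\qquad L=\tfrac12(W+V).
\end{align*}
Then $L$ is null, $V$ is tangent to the level sets $\cH_r$ of $r$, and $g(V,V)=F$. A level set is spacelike exactly where $F>0$. Let $\cS=\{W,Z\}^\perp$, let $q$ be the restriction of $g$ to $\cS$, extended by zero, and let $\alpha=Z^\flat$. Writing $\odot$ for the symmetrized product, we have
\begin{align}\label{eq.metric}
g=2\,dr\odot\alpha+F\alpha^2+q,\qquad \xi^\sharp=\xi(W)Z+\xi(Z)V+\xi^{\cS}
\end{align}
for every $1$-form $\xi$, where $\xi^{\cS}\in\cS$ is dual to $\xi|_{\cS}$.

Let $B=\nabla^2r$ and $\chi=B|_{\cS}$, and let $\chib$ be the symmetric part of $g(\nabla Z,\cdot)|_{\cS}$. Denote their traces over $\cS$ by $\theta=\tr\chi$ and $\thb=\tr\chib$. We also set
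\begin{align*}
\kappa=B(V,Z),\qquad\eta=B(Z,\cdot)^{\cS},\qquad P=B(V,\cdot)^{\cS},\qquad\beta=\Lie_V\alpha.
\end{align*}
Since $B(W,\cdot)=-\frac12dF$,
\begin{align}\label{eq.B}
\kappa=-\tfrac12F'+FB(Z,Z),\qquad P=-\tfrac12(dF)^{\cS}+F\eta,\qquad B(V,V)=-\tfrac12(VF-2\kappa F).
\end{align}
Write the spacetime volume element as $dr\,d\mu$. If the level sets are closed manifolds, then for every vector field $Y$,
\begin{align}\label{eq.div}
\frac{d}{dr}\int_{\cH_r}Y(r)\,d\mu=\int_{\cH_r}\dv Y\,d\mu.
\end{align}
When $Y$ is tangent to the level sets, $\dv Y$ is its divergence on $\cH_r$ with respect to $d\mu$.

\begin{lemma}\label{lemma.identities}
We have $\dv V=\theta+F\thb$, and the function $f=\Ric(L,L)+|\chi+\frac12F\chib|^2$ satisfies
\begin{align}\label{eq.Ray}
f=\dv P-\beta(P)-V\theta-\tfrac12\thb\,VF+\kappa\dv V+\tfrac14F^2\big(\Ric(Z,Z)+|\chib|^2\big).
\end{align}
Suppose moreover that $\cH_0$ is a horizon and that the form $\omega$ of $\ell=W|_{\cH_0}$ is basic. Then, along $\cH_0$, we have $F=F'=\kappa=0$, $\eta=\omega^{\cS}$, and
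\begin{align}\label{eq.variation}
\theta'=\tfrac12R^T-\rho+\dv^T\omega-|\omega|^2,\qquad\text{where}\quad\rho=-G(W,Z).
\end{align}
\end{lemma}

\begin{proof}
Write $[Z,V]=aV+\zeta$ with $\zeta\in\cS$. Then $\beta(V)=0$ and $\beta(Z)=a$, so $\beta^\sharp=aW+\beta^{\cS}$. Differentiating \eqref{eq.metric} gives
\begin{align*}
\tfrac12\Lie_Vg=V^\flat\odot\beta+\tfrac12(VF)\alpha^2+dr\odot\zeta^\flat+\chi+F\chib.
\end{align*}
The trace of this equation is the formula for $\dv V$. Its contraction with $B$ is
\begin{align*}
\tfrac12\langle\Lie_Vg,B\rangle=-\tfrac12[Z,V]F+\beta(P)+\tfrac12B(Z,Z)VF+\langle\chi+F\chib,\chi\rangle.
\end{align*}
By \eqref{eq.metric}, $\nabla_VW=-\frac12(VF)Z+\kappa V+P$ and $\dv W=\theta+\kappa-\frac12F'$. Hence
\begin{align*}
\dv\nabla_VW-V(\dv W)=-\tfrac12[Z,V]F-\tfrac12(VF)\dv Z+\kappa\dv V+\dv P-V\theta.
\end{align*}
The last display minus the previous one equals $\Ric(V,W)$, by the Ricci identity. Now \eqref{eq.Ray} follows from $\dv Z=\thb-B(Z,Z)$, $V=L+\frac12FZ$, and $W=L-\frac12FZ$.

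If $\cH_0$ is a horizon, then $F=0$ there, $B$ vanishes on $T\cH_0\times T\cH_0$, and $B(Z,\cdot)=\omega$ on $T\cH_0$. So $\eta=\omega^{\cS}$ and $-\frac12F'=\kappa=\omega(\ell)=0$. Let $(e_i)$ be an orthonormal frame of $\cS$. Along $\cH_0$ we have $B(Y,e_i)=g(Y,W)\omega(e_i)$ for every vector $Y$, and $g(\nabla_Ze_i,W)=g(\nabla_{e_i}Z,W)=-\omega(e_i)$. Summing over $i$, we get
\begin{align*}
\theta'&=(\nabla_ZB)(e_i,e_i)-2|\omega|^2=(\nabla_{e_i}B)(Z,e_i)+g(R(Z,e_i)W,e_i)-2|\omega|^2\\
&=\dv^T\omega-|\omega|^2+g(R(Z,e_i)W,e_i).
\end{align*}
Finally, $2\rho=\Ric(e_i,e_i)=R^T-2g(R(Z,e_i)W,e_i)$, which yields \eqref{eq.variation}.
\end{proof}

Under the DEC, $f\ge0$ everywhere, and $\rho\ge0$ on $\cH_0$ because $W$ and $-Z$ lie in the same null cone.

\section{Auxiliary Results}\label{section.3}

Throughout this section, $(M,g)$ and $\cH$ are as in Theorem \ref{thm.main}, and we suppose that $\cH$ \emph{does not} admit a metric of positive scalar curvature. We use this assumption in the following form: for each Riemannian metric $\gamma$ on $\cH$ there is a smooth function $\psi>0$ with
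\begin{align}\label{eq.Yamabe}
\int_{\cH}\big(4|d\psi|_\gamma^2+R_\gamma\psi^2\big)dv_\gamma\le0.
\end{align}
Otherwise the first eigenvalue of $-4\Delta+R_\gamma$ would be positive. For $n\ge3$, so would be that of the conformal Laplacian, as $4<\frac{4(n-1)}{n-2}$. For $n=2$, the Euler characteristic of $\cH$ would be positive.

We begin with infinitesimal rigidity, which corresponds to \cite[Proposition 3.3]{Mendes}.

\begin{proposition}\label{prop.infinitesimal}
One has $R^T=0$ and $\rho=0$ on $\cH$, and $\ell$ can be chosen so that $\omega=0$.
\end{proposition}

\begin{proof}
Let $\ell$ be any choice for which $\omega$ is basic, and take a defining function $r$ of $\cH$ with $W=\ell$ on $\cH$. By \eqref{eq.div}, $\int_{\cH_r}(\theta+F\thb)d\mu=0$ for all small $r$. We differentiate at $r=0$ and use \eqref{eq.variation} to get
\begin{align}\label{eq.integral}
\int_{\cH}\big(\tfrac12R^T+\dv^T\omega-|\omega|^2\big)d\mu=\int_{\cH}\rho\,d\mu.
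\end{align}
If $\phi>0$ is basic, replacing $\ell$ by $\ell/\phi$ changes $\omega$ to the basic form $\omega-d\ln\phi$. The integrand on the left then becomes $\cL\phi/\phi$, where
\begin{align*}
\cL\phi=-\Delta^T\phi+2\langle\omega,d\phi\rangle+\big(\tfrac12R^T+\dv^T\omega-|\omega|^2\big)\phi
\end{align*}
is the transverse version of the MOTS stability operator. In each of the two cases below, $\cL$ has a positive basic eigenfunction. After rescaling $\ell$ by it, we have
\begin{align}\label{eq.stable}
\tfrac12R^T+\dv^T\omega-|\omega|^2=\lambda_1,
\end{align}
where, by \eqref{eq.integral}, the constant $\lambda_1$ is an average of $\rho\ge0$. It therefore suffices to prove that $\lambda_1=0$ and $\omega=0$.

{\bf Case 1.} \emph{The flow is isometric.} There are a nowhere vanishing field $\xi$ tangent to the generators and a $\xi$-invariant $1$-form $\sigma$ with $\sigma(\xi)=1$. For $0<\varepsilon\le1$, let $\gamma_\varepsilon=g|_{\cH}+\varepsilon^2\sigma^2$. The local quotient maps are Riemannian submersions with geodesic fibers. Thus $R_{\gamma_\varepsilon}=R^T+O(\varepsilon^2)$, and the Laplacian and divergence of $\gamma_\varepsilon$ agree with $\Delta^T$ and $\dv^T$ on basic objects.

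Extend $\cL$ to all functions by using $\gamma_1$. The resulting elliptic operator has a positive principal eigenfunction, unique up to scale \cite{AMS}. It is basic, since the flow of $\xi$ preserves both the operator and the volume. So we may assume \eqref{eq.stable}.

Following \cite{GS}, multiply \eqref{eq.stable} by $2\psi^2$, integrate by parts, and use $4|\psi\langle\omega,d\psi\rangle|\le\frac43|\omega|^2\psi^2+3|d\psi|_{\gamma_\varepsilon}^2$. This gives, for every $\psi$,
\begin{align*}
\int_{\cH}\big(4|d\psi|^2_{\gamma_\varepsilon}+R_{\gamma_\varepsilon}\psi^2\big)dv_{\gamma_\varepsilon}\ge\varepsilon\int_{\cH}\Big(|d\psi|_{\gamma_1}^2+\big(2\lambda_1+\tfrac23|\omega|^2-C\varepsilon^2\big)\psi^2\Big)dv_{\gamma_1}.
\end{align*}
Unless $\lambda_1=0$ and $\omega\equiv0$, the right-hand side is positive definite for small $\varepsilon$, contrary to \eqref{eq.Yamabe}.

{\bf Case 2.} \emph{$\cH$ is a torus bundle as in Theorem \ref{thm.HM}(2).} The basic functions are the functions on the base circle. Hence $\cL$ is an ordinary differential operator on that circle and has a positive eigenfunction, so we may again assume \eqref{eq.stable}. Parametrize the circle by $s$ with $|ds|=1$, and put $H=\Delta^Ts$ and $\omega=x\,ds+y\,{*ds}$. Here $H,x,y$ are functions of $s$. The quotient surfaces have Gaussian curvature $-\dot H-H^2$, and $\dv^T\omega=\dot x+Hx$. So \eqref{eq.stable} reads
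\begin{align*}
\dot x-\dot H=\lambda_1+H^2-Hx+x^2+y^2.
\end{align*}
Integration over the circle gives $\lambda_1=0$ and $H=x=y=0$.
\end{proof}

Fix $\ell$ with $\omega=0$. Changing its sign if necessary, we can choose a null field $Z_0$ along $\cH$ that points to the stably causal side and has $g(Z_0,\ell)=1$. Extend $Z_0$ as a geodesic field, and use its affine parameter $t$ to identify a neighborhood of $\cH$ with a product.

The next lemma plays the role of the foliation by constant null mean curvature in \cite{G18,Mendes}. The equation $\theta=\text{const}$ is not elliptic along the generators, and we repair this by adding $B(V,V)$.

From now on, $C$ and $c$ denote positive constants independent of $r$, and $\epsilon>0$ is decreased when needed. Norms and integrals are taken over the leaf $\cH_r$, unless we say otherwise. We write
\begin{align*}
m(r)=\max_{\cH_r}\big(|F|+|F'|\big),\qquad A(r)=\int F\,d\mu.
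\end{align*}

\begin{lemma}\label{lemma.foliation}
There are smooth coordinates $(r,x)\in[-\epsilon,\epsilon]\times\cH$ near $\cH=\cH_0$, with $Z=\p_r$ a positive multiple of $Z_0$ and $W=\ell$ on $\cH$, such that
\begin{align}\label{eq.gauge}
\theta=\lambda h+p\,(VF-2\kappa F).
\end{align}
Here $h$ and $p$ are smooth and positive, $\lambda$ is a smooth function of $r$ alone, and
\begin{align}\label{eq.lambda}
|\lambda|\le C\|F\|_{L^1},\qquad\|h-1\|_{C^1}\le Cm.
\end{align}
\end{lemma}

\begin{proof}
For a small function $\phi$ on $\cH$, let $\Theta(\phi)$ be the value of $\theta+B(V,V)$ on the graph $\{t=\phi\}$, computed for the pair $(t-\phi,Z_0)$. It is the contraction of $\nabla^2(t-\phi)$ with $q^{-1}+V\otimes V$, which is positive definite on the graph and depends only on $(x,\phi,d\phi)$. So $\Theta$ is a quasilinear elliptic operator, and $\Theta(0)=0$.

By Proposition \ref{prop.infinitesimal} and Lemma \ref{lemma.identities}, applied to $(t,Z_0)$, both $\theta$ and $F$ are $O(t^2)$. With \eqref{eq.B}, this shows that $D\Theta_0(1)=0$. Let $\bar\phi$ be the mean of $\phi$ for a fixed smooth measure. By the maximum principle, the map
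\begin{align*}
C^{2,1/2}(\cH)\times\R\to C^{0,1/2}(\cH)\times\R,\qquad(\phi,k)\mapsto(D\Theta_0(\phi)-k,\bar\phi),
\end{align*}
is injective. It has index zero, so it is an isomorphism.

We apply the implicit function theorem twice; the solutions are smooth in all variables by elliptic regularity. First solve $\Theta(\phi)=k$, $\bar\phi=r$, and let $w_r$ be the $r$-derivative of the solution $\phi$. Then $w_0=1$. Next solve
\begin{align*}
\Theta(\phi)=k+\lambda(w_r-1),\qquad\bar\phi=r,
\end{align*}
for $\phi=\Phi(r,\lambda)$ and $k=k(r,\lambda)$. By uniqueness, $\p_r\Phi(r,0)=w_r$, $\Phi(0,\lambda)=0$, and $k(0,\lambda)=0$. Therefore $\lambda=k(r,\lambda)$ has a smooth solution $\lambda(r)$ with $\lambda(0)=0$. The functions $\phi_r=\Phi(r,\lambda(r))$ and $\varphi=\p_r\phi_r$ satisfy
\begin{align}\label{eq.lapse}
\Theta(\phi_r)=\lambda w_r,\qquad\varphi|_{r=0}=1,\qquad\|\varphi-w_r\|_{C^1}\le C(|\lambda|+|\lambda'|).
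\end{align}
So $(r,x)\mapsto(\phi_r(x),x)$ defines coordinates, with $Z=\varphi Z_0$.

On $\cH_r$, passing from the pair $(r,Z)$ to the pair $(t-\phi_r,Z_0)$ multiplies $W$, $V$, and $B|_{T\cH_r}$ by $\varphi$. Hence $\varphi\theta+\varphi^3B(V,V)=\lambda w_r$. By \eqref{eq.B}, this is \eqref{eq.gauge} with $h=w_r/\varphi$ and $p=\varphi^2/2$.

Insert \eqref{eq.gauge} into $\int(\theta+F\thb)d\mu=0$ and integrate by parts:
\begin{align*}
\lambda\int h\,d\mu=\int F\big(\dv(pV)+2p\kappa-\thb\big)d\mu.
\end{align*}
This identity and its $r$-derivative give $|\lambda|\le C\|F\|_{L^1}$ and $|\lambda'|\le Cm$. Now \eqref{eq.lambda} follows from \eqref{eq.lapse}.
\end{proof}

We keep these coordinates for the rest of the proof. On $\cH_0$ we have $F=F'=\kappa=0$ and $\eta=0$. In particular, $m\le Cr$ for $r\ge0$. Also, $|\kappa|\le Cm$ by \eqref{eq.B}.

We will need two classical interpolation inequalities. Let $\phi$ be smooth on $[0,\epsilon]\times\cH$, and let $0<\delta<1$. Since all derivatives of $\phi$ are bounded, the Gagliardo--Nirenberg inequality gives
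\begin{align}\label{eq.GN}
\|\phi\|_{C^2}\le C\|\phi\|_{L^1}^{1-\delta}\qquad\text{on each }\cH_r.
\end{align}
Moreover, if $|\phi|\le b$ on $[0,s]\times\cH$, then
\begin{align}\label{eq.LK}
|\phi'|\le C\big(b/s+b^{1-\delta}\big)\qquad\text{on }[0,s]\times\cH.
\end{align}
This follows from the Landau--Kolmogorov bound $|\phi'|\le C(b/l+l^{k-1})$, valid for $0<l\le s$, on taking $k\ge1/\delta$ and $l=\min(s,b^{1/k})$. The constants depend on $\phi$ and $\delta$, but not on $r$, $s$, or $b$.

In our coordinates, the energy condition makes $F$ an approximate supersolution of an elliptic equation on each leaf. This has the following consequence.

\begin{lemma}\label{lemma.F}
There is a smooth function $v>0$ on $[0,\epsilon]\times\cH$ such that $F^\perp=F-Av$ satisfies
\begin{align}\label{eq.Fperp}
\|F^\perp\|_{L^1}\le C\big(\|f\|_{L^1}+m|A|\big)\le Cr|A|.
\end{align}
Furthermore, $\|F\|_{L^1}\le C|A|$ and $f\le C\|F\|_{C^2}$. If $A(r)>0$, then $F\ge cA(r)$ on $\cH_r$.
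\end{lemma}

\begin{proof}
Substitute \eqref{eq.B} and \eqref{eq.gauge} into \eqref{eq.Ray}. The result is $f=\cP F-\lambda(Vh-\kappa h)$, where
\begin{align*}
\cP\phi={}&(\dv-\beta)\big(-\tfrac12(d\phi)^{\cS}+\phi\eta\big)-(V-\kappa)\big(p(V\phi-2\kappa\phi)\big)\\
&-\tfrac12\thb\,V\phi+\kappa\thb\phi+\tfrac14F\big(\Ric(Z,Z)+|\chib|^2\big)\phi.
\end{align*}
We regard $\cP$ as a smooth family of linear elliptic operators on the leaves. By \eqref{eq.lambda},
\begin{align}\label{eq.PF}
|\cP F-f|\le Cm\|F\|_{L^1},
\end{align}
which gives the bound on $f$.

On $\cH_0$ we have $\cP1=0$. The principal eigenvalue $\nu(r)$ of $\cP$ is simple, so it is smooth in $r$, and $\nu=O(r)$. The positive principal eigenfunctions $v$ of $\cP$ and $v^*$ of its adjoint, normalized to have integral one, are smooth as well. The rest of the spectrum stays away from zero. Hence $\cP$ is invertible on $\{\phi:\int v^*\phi\,d\mu=0\}$, and the inverse is uniformly bounded in $L^1$, by duality with the $L^\infty$ estimate for the adjoint. Splitting $F$ into a multiple of $v$ and an element of this space, we obtain
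\begin{align*}
\|F^\perp\|_{L^1}\le C\|\cP F\|_{L^1}\le C\big(\|f\|_{L^1}+m\|F\|_{L^1}\big).
\end{align*}
Since $f\ge0$ and $\int v^*\cP F\,d\mu=\nu\int v^*F\,d\mu$, \eqref{eq.PF} gives $\|f\|_{L^1}\le Cr\|F\|_{L^1}$. Thus $\|F^\perp\|_{L^1}\le Cr\|F\|_{L^1}$. For small $\epsilon$ this implies $\|F\|_{L^1}\le C|A|$, and then \eqref{eq.Fperp}.

Suppose $A(r)>0$. Then $\cP F\ge-CrA$ by \eqref{eq.PF}. The semigroup $e^{-s\cP}$ preserves positivity, is uniformly bounded on $L^\infty$ for $s\le1$, and has a uniformly bounded kernel at $s=1$. Consequently,
\begin{align*}
F=e^{-\cP}F+\int_0^1e^{-s\cP}\cP F\,ds\ge e^{-\nu}Av-C\|F^\perp\|_{L^1}-CrA\ge cA.
\end{align*}
This is the last assertion.
\end{proof}

The causal hypothesis enters only in the next lemma. It fixes the sign of $A$, much as the outermost condition fixes the sign of $\theta^+$ in \cite{G18,Mendes}.

\begin{lemma}\label{lemma.spacelike}
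For $0<r\le\epsilon$ we have $A(r)>0$. In particular, $\cH_r$ is spacelike.
\end{lemma}

\begin{proof}
Let $T$ be a smooth function with timelike gradient on $(0,\epsilon]\times\cH$. As $Z$ is null, we may assume $Z(T)>0$. At a maximum of $T|_{\cH_r}$, the gradients of $T$ and $r$ are proportional. So $F$ is positive somewhere on each leaf, and $A(r)\ne0$ by Lemma \ref{lemma.F}. It remains to exclude the possibility that $A<0$ on all of $(0,\epsilon]$, which we now assume.

If $A$ vanishes to a finite order $k$ at $r=0$, then \eqref{eq.Fperp} forces the Taylor coefficients of $F^\perp$ of order at most $k$ to vanish. So $F=Av+O(r^{k+1})$ is negative on the leaves close to $\cH$, which is impossible.

Thus $A$ vanishes to infinite order. Choose an arbitrarily small $s>0$ such that $a=-A(s)$ is the maximum of $|A|$ on $[0,s]$. For each $\delta>0$ we have $1/s\le Ca^{-\delta}$. Therefore \eqref{eq.GN}, \eqref{eq.LK}, and \eqref{eq.gauge} give
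\begin{align}\label{eq.rough}
|F|+|F'|+|\dv V|\le Ca^{9/10}\qquad\text{on }[0,s]\times\cH.
\end{align}
Let $l=a^{1/4}<s/4$, $J=[s-4l,s]$, and $r_0=s-2l$. Take a smooth cutoff $0\le z(r)\le1$ that is supported in the interior of $J$ and equals one on $[r_0-l,r_0+l]$.

Let $T_0$ be a median of $T(r_0,\cdot)$ for a fixed smooth measure on $\cH$. For $x\in\cH$, let $y(x)$ be the point of $J$ where $|T(\cdot,x)-T_0|$ is least. Then $y$ is continuous and has median $r_0$. Where $y$ lies in the interior of $J$, it is smooth and its graph is part of the spacelike hypersurface $\{T=T_0\}$. By \eqref{eq.metric}, the condition that $d(r-y)$ is timelike reads
\begin{align}\label{eq.graph}
|(dy)^{\cS}|^2<F+2Vy\qquad\text{on the graph}.
\end{align}

Let $\int^*$ denote integration over $\cH$ against $z\,d\mu$, with everything evaluated at $r=y(x)$. The divergence theorem for $zV$ on $\{r<y\}$ gives $|\int^*Vy|\le Cla^{9/10}=Ca^{23/20}$. Hence
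\begin{align}\label{eq.flux}
0\le\int^*|(dy)^{\cS}|^2\le\int^*F+Ca^{23/20}.
\end{align}
Inequality \eqref{eq.graph} also implies $|Vy|\le Vy+|F|$. Since $V$ and $\cS$ span the tangent spaces of the leaves, \eqref{eq.rough} and \eqref{eq.flux} yield $\int^*|dy|\le Ca^{9/20}$, with respect to a fixed metric on $\cH$.

The smooth function $x\mapsto\int_{r_0}^{y(x)}z\,dr$ has median zero. By the Poincar\'e inequality, its $L^1$ norm is at most $Ca^{9/20}$. So the set $\{|y-r_0|\ge l\}$ has measure at most $Ca^{9/20}/l=Ca^{1/5}$. Off this set, $z(y)=1$. Using \eqref{eq.rough} once more, we conclude that
\begin{align*}
\int^*F=A(s)+O(la^{9/10})+O(a^{1/5}a^{9/10})=-a+O(a^{11/10}).
\end{align*}
This contradicts \eqref{eq.flux} when $s$, and hence $a$, is small.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{section.4}

Suppose that $\cH$ admits no metric of positive scalar curvature, and consider the foliation of Section \ref{section.3}. For $0<r\le\epsilon$ we know that
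\begin{align*}
F\ge cA>0,\qquad|\lambda|\le CA,\qquad A+|\kappa|+|Vh|\le Cm.
\end{align*}
We will show that $A$ nevertheless vanishes near $r=0$.

Put $\Gamma(r)=\|F\|_{C^2}/A\ge c$. We start from the rough bounds
\begin{align}\label{eq.apriori}
\Gamma\le CA^{-1/30},\qquad m\le C(\Gamma A)^{1/2}.
\end{align}
The first comes from \eqref{eq.GN}. The second comes from the inequality $(F')^2\le CF$, which holds for small $r$ because $F$, extended by zero to $r<0$, is nonnegative and of class $C^{1,1}$.

The leaf $\cH_r$ has unit normal $u=W/\sqrt F$, volume element $dv_r=\sqrt F\,d\mu$, and second fundamental form $K=B/\sqrt F$. Let $\tau=\tr K$ and $j=VF/F-2\kappa$. By \eqref{eq.B} and \eqref{eq.gauge},
\begin{align*}
B(V,V)=-\tfrac12Fj,\qquad\theta=\lambda h+pFj,\qquad\sqrt F\,\tau=\theta-\tfrac12j.
\end{align*}
We compute in an orthonormal frame made of $V/\sqrt F$ and a frame of $\cS$. The Gauss equation shows that the scalar curvature of $\cH_r$ is
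\begin{align}\label{eq.Gauss}
R=2G(u,u)+|K|^2-\tau^2=E+\frac{\lambda hj}{F}-\frac{\theta^2}{F},
\end{align}
where
\begin{align*}
E=2G(u,u)+\frac{|\chi|^2}{F}+\frac{2|P|^2}{F^2}+pj^2
\end{align*}
is a sum of nonnegative terms. For small $r$,
\begin{align}\label{eq.errors}
\frac{\theta^2}{F}\le CA+CFj^2\le CA+\tfrac14E,\qquad\frac{|\lambda\dv V|}{F}\le CA(1+|j|).
\end{align}
The term of \eqref{eq.Gauss} that is linear in $j$ has to be integrated by parts. For $b>0$ and any smooth $\psi$,
\begin{align}\label{eq.parts}
\int\frac{\lambda hj\psi^2}{F^b}\,d\mu=\int\frac{\lambda}{F^b}\Big(\frac1b\big(2h\psi V\psi+\psi^2Vh+h\psi^2\dv V\big)-2\kappa h\psi^2\Big)d\mu.
\end{align}

\medskip

{\bf Claim 1.} $\int E\,d\mu\le C\Gamma^3m$.

Take $b=\frac12$ in \eqref{eq.parts}. With $|d\psi|$ measured in the induced metric, $|V\psi|\le\sqrt F|d\psi|$, and so $|\lambda V\psi|/F\le C\sqrt A\,|d\psi|$. Together with \eqref{eq.errors} and Young's inequality, this gives
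\begin{align*}
\Big|\int\frac{\lambda hj}{F}\psi^2dv_r\Big|\le\int\Big(|d\psi|^2+\big(\tfrac14E+Cm\big)\psi^2\Big)dv_r.
\end{align*}
Now apply \eqref{eq.Yamabe} to the induced metric of $\cH_r$. By \eqref{eq.Gauss} and \eqref{eq.errors}, the resulting function $\psi>0$ satisfies
\begin{align*}
\int\big(3|d\psi|^2+\tfrac12E\psi^2\big)dv_r\le Cm\int\psi^2dv_r.
\end{align*}
Because $cA\le F\le\Gamma A$, we may replace $dv_r$ by $d\mu$ at the cost of a factor $C\Gamma$ on the right. Also,
\begin{align*}
|d\psi|^2=|(d\psi)^{\cS}|^2+(V\psi)^2/F
\end{align*}
is at least $c$ times the squared norm of $d\psi$ in a fixed metric. Normalize $\psi$ to have $d\mu$-mean one. Since $\Gamma m\to0$ as $r\to0$ by \eqref{eq.apriori}, the Poincar\'e inequality first bounds $\int\psi^2d\mu$ and then gives
\begin{align*}
\int\big((\psi-1)^2+E\psi^2\big)d\mu\le C\Gamma m.
\end{align*}

To remove the weight, note that $f\le C\Gamma A$ by Lemma \ref{lemma.F}. We also have $G(W,W)\le f+CF$, $|\chi|^2\le2f+CF^2$, $|P|\le C\Gamma A$, and $|j|\le C\Gamma$. Hence $E\le C\Gamma^2$. The claim follows on integrating $E\le2E\psi^2+C\Gamma^2(\psi-1)^2$.

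\medskip

{\bf Claim 2.} $\|F^\perp\|_{C^2}\le CA^{5/4}$. \emph{Consequently, $\Gamma\le C$ and $\int E\,d\mu\le Cm$.}

Since $L=\frac12\sqrt F\,(u+V/\sqrt F)$, the DEC gives $\Ric(L,L)=G(L,L)\le F\,G(u,u)$. Thus $f\le CF(E+F)$. By \eqref{eq.Fperp}, Claim 1, and \eqref{eq.apriori},
\begin{align*}
\|F^\perp\|_{L^1}\le C\Gamma^4Am\le C\Gamma^5A^{3/2}\le CA^{4/3}.
\end{align*}
The function $F^\perp$ is smooth up to $r=0$, so \eqref{eq.GN} with $\delta=\frac1{16}$ gives the stated estimate. The bound on $\Gamma$ then follows from $F=Av+F^\perp$.

\medskip

{\bf Claim 3.} $|A'(r)|\le CA(r)+C\int_0^rm(s)\,ds$.

By Claim 2, $F/A$ lies between two positive constants, and $\theta$ and $\dv V$ are $O(A)$. Let $I(r)=\int\tau\,dv_r$. Integrating by parts and using \eqref{eq.B} and \eqref{eq.div}, we find
\begin{align*}
I=\int\Big(\theta+\kappa+\tfrac12\ln(F/A)\dv V\Big)d\mu=-\tfrac12A'+O(A).
\end{align*}
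In particular, $I\to0$ as $r\to0$.

The vector field $Y=\nabla_uu-\tau u$ satisfies $Y(r)=\sqrt F\,\tau$ and $\dv Y=\Ric(u,u)+|K|^2-\tau^2$. Therefore, by \eqref{eq.div} and \eqref{eq.Gauss},
\begin{align*}
I'=\int\Big(\Ric(u,u)-2G(u,u)+E+\frac{\lambda hj}{F}-\frac{\theta^2}{F}\Big)d\mu.
\end{align*}
The DEC gives $|\Ric(u,u)|\le CG(u,u)\le CE$. The integral of $\lambda hj/F$ is $O(m)$, by \eqref{eq.parts} with $b=1$ and $\psi=1$. The other terms are controlled by \eqref{eq.errors} and Claim 2. So $|I'|\le Cm$, which proves the claim.

\medskip

To conclude, fix a small $s>0$ and let $N=\max_{[0,s]}|A'|$. On $[0,s]$ we have $A\le sN$, and so $|F^\perp|\le C(sN)^{5/4}$ by Claim 2. Inequality \eqref{eq.LK} with $\delta=\frac15$ gives $|(F^\perp)'|\le CN$. Since $F=Av+F^\perp$, it follows that $m\le CN$ on $[0,s]$. Claim 3 now yields
\begin{align*}
N\le CsN,
\end{align*}
with $C$ independent of $s$. Hence $N=0$ for small $s$, and $A$ vanishes on $[0,s]$. This contradicts Lemma \ref{lemma.spacelike}, and Theorem \ref{thm.main} is proved. \qed

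\section{A Classification Result}\label{section.5}

It remains to determine which $3$-manifolds of positive Yamabe type occur. The facts about Seifert manifolds used below can be found in \cite{Scott}.

\begin{proof}[Proof of Theorem \ref{thm.class}]
Let $\cH$ be an orientable degenerate compact Cauchy horizon in a four-dimensional spacetime obeying the DEC. By Theorems \ref{thm.known} and \ref{thm.main}, $\cH$ admits a metric of positive scalar curvature, so it is not aspherical \cite{GL}. In particular, it is not a torus bundle, and its flow is isometric by Theorem \ref{thm.HM}(2).

The closure of this flow in the isometry group is a torus. Approximating the Killing field by a rational element of its Lie algebra, we obtain a circle action on $\cH$ without fixed points. Thus $\cH$ is a Seifert manifold with orientable base. As it is not aspherical, its geometry is $S^3$ or $S^2\times\R$. In the first case, $\cH$ is a spherical space form. In the second, it is $S^2\times S^1$ or $\R P^3\#\R P^3$, and the Euler number of the fibration vanishes. Since the base is orientable, this gives $b_1(\cH)\ge1$, which leaves only $S^2\times S^1$.

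For the converse we use two classical solutions of $\Ric=g$ (see \cite{GP}). They have $G=-g$ and so obey the DEC. The first is the Nariai metric
\begin{align*}
g=2\,dr\odot dx+r^2dx^2+g_{S^2}\qquad\text{on }\R\times S^1\times S^2.
\end{align*}
The second is the Taub--NUT--de Sitter metric with zero mass and unit NUT parameter,
\begin{align*}
g=2\,dr\odot\alpha+\frac{r^2(3+r^2)}{3(1+r^2)}\,\alpha^2+(1+r^2)g_{S^2}\qquad\text{on }\R\times S^3.
\end{align*}
Here $g_{S^2}$ is the unit round metric, pulled back by the Hopf map, and $\alpha$ is the $U(2)$-invariant $1$-form whose differential is twice the area form of $g_{S^2}$.

In both examples, $F$ is the coefficient of $dx^2$ or $\alpha^2$. It is positive for $r\neq0$ and has a double zero at $r=0$. So $r$ is monotone along causal curves, and it is a time function with compact level sets on $\{r>0\}$. The hypersurface $\{r=0\}$ is ruled by closed complete null geodesics. It follows that $\{r=0\}$ is a degenerate Cauchy horizon of $\{r=1\}$.

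Every spherical space form is diffeomorphic to the quotient of $S^3$ by a finite subgroup of $U(2)$ acting freely. The second metric descends to each such quotient, so all the listed manifolds occur.
\end{proof}

\end{document}
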